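\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}

\title{$D$-simplicity of weighted homogeneous hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a weighted homogeneous isolated hypersurface singularity $R$ over $\C$, of dimension at least two, is a simple module over its ring of differential operators $D_R$ exactly when it is of type ADE. In all other cases $R$ has no simple $D_R$-submodule, and so has infinite length. The obstruction also applies to many complete intersections. We show that a simple submodule in characteristic $0$ forces large simple modules in characteristic $p$, and we exclude these by studying symmetric tensors along a polar surface.
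\end{abstract}

\section{Introduction}

A $\C$-algebra $R$ is \emph{$D$-simple} if it is a simple module over its ring $D_R$ of $\C$-linear differential operators. Levasseur and Stafford \cite[Question~0.13.3]{LS} asked which rings have this property. Direct summands of polynomial rings do \cite[Proposition~3.1]{Smith}, and the cone over a plane cubic does not \cite{BGG}. Hsiao \cite[Question~5.1]{Hsiao} asked whether Gorenstein rational singularities suffice. Mallory \cite{Mal} showed that they do not: the cone over a smooth cubic surface has no operator of negative degree.

Later work enlarged this example by proving that more tangent bundles fail to be big. H\"oring, Liu and Shao \cite[Theorem~1.4]{HLS} treated smooth hypersurfaces of degree at least three. Shao and Zhong \cite[Theorem~1.6]{SZ} treated all nonlinear smooth complete intersections other than quadrics. Thus, among standard graded isolated complete intersection singularities of dimension at least two, only the quadric cones are $D$-simple.

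We give the classification of hypersurfaces for arbitrary positive weights. Say that $f$ is \emph{of type ADE} if a polynomial change of coordinates turns it into $g(x,y)-z_1^2-\dots-z_r^2$, where $g$ is one of
$$
x^2+y^{k+1}\ (k\ge1),\quad x^2y+y^{k-1}\ (k\ge4),\quad x^3+y^4,\quad x^3+xy^3,\quad x^3+y^5.
$$

\begin{thm}\label{main}
Let $n\ge3$, let $f\in\C[x_1,\dots,x_n]$ be weighted homogeneous with an isolated singularity at the origin, and let $R=\C[x_1,\dots,x_n]/(f)$. The following are equivalent:
\begin{enumerate}
\item $R$ is $D$-simple.
\item $R$ has finite length as a $D_R$-module.
\item $R$ contains a simple $D_R$-submodule.
\item $f$ is of type ADE.
\end{enumerate}
\end{thm}

In particular, outside the ADE list $D_R$ is not a simple ring and $R$ is not a direct summand of a polynomial ring. Moreover, adding squares of new variables to $f$ has no effect on $D$-simplicity, although it eventually makes the singularity terminal.

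Most cases of Theorem~\ref{main} come from a statement in arbitrary codimension. In the next two theorems, $R=\C[x_1,\dots,x_n]/(f_1,\dots,f_c)$ is a weighted homogeneous complete intersection of dimension at least two with an isolated singularity, and the $f_j$ have no linear terms.

\begin{thm}\label{ci}
Suppose that the quadratic parts of $f_1,\dots,f_c$ can all be written in terms of the same $n-3$ linear forms. Then $R$ has no simple $D_R$-submodule.
\end{thm}

We also extend the absence of operators of negative degree to weighted complete intersections. For the cubic surface, equality holds in the hypothesis.

\begin{thm}\label{neg}
Suppose that for some $j$ the degree of $f_j$ is at least the sum of the three largest weights. Then $D_R$ has no nonzero element of negative degree.
\end{thm}

The earlier results show that the symbols of negative degree vanish identically. For Theorems~\ref{main} and~\ref{ci} we need only bound symbols on one logarithmic form along one curve, provided we do so in characteristic $p$. If $d=\dim R$, such a bound limits the relevant simple modules to dimension $p^{d-1}$. A simple submodule in characteristic $0$ would then produce a nonzero determinant that is divisible by too many primes for its size.

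Section~\ref{prelim} fixes notation. Section~\ref{charp} proves the bound on simple modules, and Section~\ref{reduction} returns to characteristic $0$. Section~\ref{tensors} contains the geometry and proves Theorems~\ref{ci} and~\ref{neg}, along with the implication (3)$\Rightarrow$(4). Section~\ref{converse} proves (4)$\Rightarrow$(1). The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. Section~\ref{remaining} records what we leave open.

\section{Differential operators and symmetric tensors}\label{prelim}

Throughout, $k$ is an algebraically closed field and $\deg x_i=w_i>0$, with each integer $w_i$ invertible in $k$. We consider a graded complete intersection
$$
R=k[x_1,\dots,x_n]/(f_1,\dots,f_c),\qquad c\ge1,\quad f_j\in(x_1,\dots,x_n)^2,
$$
of dimension $d=n-c\ge2$, with homogeneous maximal ideal $\m$. We put $X=\Spec R$ and assume that $U=X\smallsetminus\{0\}$ is smooth. Then $R=H^0(U,\OO_U)$ is a normal domain. The Euler field $E=\sum w_ix_i\partial_i$ has no zeros on $U$. For $\tau\in k^c$ we write $df_\tau=\sum\tau_j\,df_j$.

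A \emph{symmetric tensor of order $m$} is a section $\sigma\in H^0(U,\Sym^mT_U)$. We regard it as a function on $T^*U$, and write $\sigma(\xi)$ for its value on a covector or a $1$-form $\xi$. Symmetric tensors are graded by $\deg x_i=w_i$ and $\deg\partial_i=-w_i$. The principal symbol of a nonzero homogeneous differential operator over $\C$ is a nonzero symmetric tensor of the same degree.

Let $k=\C$. Since $E\in D_R$, every $D_R$-submodule of $R$ is a homogeneous ideal.

\begin{lem}\label{lower}
Let $M\subset R$ be a simple $D_R$-submodule, with lowest nonzero piece $M_b$. There are finitely many homogeneous operators $\delta_i$ of negative degree with the following property: each nonzero $\varphi\in M_{b+\ell}$ is sent to a nonzero element of $M_b$ by a word of length at most $\ell$ in the $\delta_i$. Moreover, $(D_R)_0\to\End_\C(M_b)$ is surjective.
\end{lem}

\begin{proof}
The ring of differential operators on $\Frac R$ is left Noetherian. So finitely many homogeneous operators $\delta_i\in D_R$ of negative degree generate the same left ideal in it as all such operators. If every $\delta_i$ kills $\varphi$, then so does every operator of negative degree. In that case $M=D_R\varphi$ lies in degrees at least $b+\ell$, whence $\ell=0$. Induction on $\ell$ gives the first claim. The second is Burnside's theorem, because $M_b$ is a finite-dimensional simple $(D_R)_0$-module.
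\end{proof}

\section{Differential operators in characteristic $p$}\label{charp}

In this section $k$ has characteristic $p>0$. Let $\DD_U$ be the sheaf of crystalline differential operators, that is, the enveloping algebra of the Lie algebroid $T_U$. The ring $\DD=H^0(U,\DD_U)$ acts on $R$. Every differential operator on $R$ of order less than $p$ is induced by an element of $\DD$.

We use the following facts from \cite[\S1.3 and Theorem~2.2.3]{BMR}. The assignments $\varphi\mapsto\varphi^p$ on functions and $\nu\mapsto\nu^p-\nu^{[p]}$ on vector fields define an isomorphism $\iota$ of sheaves of rings from $\Sym T_U$ onto the center of $\DD_U$. Over its center, $\DD_U$ is an Azumaya algebra of degree $p^d$. Consequently, each coefficient of the reduced characteristic polynomial of an element of $\DD$ has the form $\sum_m\iota(\sigma_m)$, with $\sigma_m$ a symmetric tensor of order $m$.

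\begin{dfn}
We say that $R$ \emph{has a bounded logarithmic form} if there are an irreducible curve $C\subset X$ through $0$, a discrete valuation $v$ of $k(C)$ centered at $0$ with value group $\Z$, and $h\in R$ not identically zero on $C$, such that $p\nmid v(h)$ and
$$
v\bigl(\sigma(dh/h)|_C\bigr)\ge0\quad\text{for every symmetric tensor }\sigma.
$$
Here $\sigma(dh/h)$ is computed on $U$ and then restricted to $C$.
\end{dfn}

\begin{prop}\label{small}
Suppose that $R$ has a bounded logarithmic form. Let $B\subset\DD$ be a subalgebra containing $R$. Let $L$ be a finite-dimensional simple subquotient of the $B$-module $R$ that is killed by a power of $\m$. Then $\dim_kL\le p^{d-1}$.
\end{prop}

\begin{proof}
\emph{Step 1: a module with a stable lattice.} Let $\eta\in U$ be the generic point of $C$, let $s$ be a variable, and put $F=k(C)^p(s)$. Give $k(C)^p$ the valuation $a^p\mapsto v(a)$, and extend it to $F$ by taking the minimum over the coefficients of a polynomial in $s$. The valuation ring $O$ is discrete, has a uniformizer $\varpi\in k(C)^p$, and is preserved by $s\mapsto s+1$.

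The ring $\DD$ acts on the $p^d$-dimensional $F$-vector space
$$
W=\OO_{U,\eta}[s]\,h^s\otimes_{\OO_{U,\eta}^p[s]}F,\qquad \nu\cdot h^s=s\,\frac{\nu(h)}h\,h^s.
$$
Jacobson's formula reads $(\nu+a)^p=\nu^p+a^p+\nu^{p-1}(a)$. It shows that $\iota(\nu)$ acts as $s^p(\nu(h)/h)^p+su$ for some function $u$ independent of $s$. This expression vanishes at $s=1$, so it equals $(s^p-s)(\nu(h)/h)^p$. Hence for $\sigma$ of order $m$, the element $\iota(\sigma)$ acts on $W$ by the scalar
\begin{equation}\label{scalar}
(s^p-s)^m\bigl(\sigma(dh/h)|_C\bigr)^p\in O.
\end{equation}

By the Azumaya property, $\End_F(W)$ is the fiber of $\DD_U$ at this central character. It is spanned over $F$ by $\DD$, since $U$ is quasi-affine. The characteristic polynomial of $a\in\DD$ on $W$ is the specialization of its reduced characteristic polynomial, so it has coefficients in $O$.

Let $\mathcal A\subset\End_F(W)$ be the $O$-span of $\DD$. This is an algebra which contains an $F$-basis of $\End_F(W)$, and on which the trace form takes values in $O$. It lies in the $O$-span of the dual basis and is therefore finitely generated over $O$. It follows that $W$ contains a $\DD$-stable $O$-lattice $\Lambda_0$.

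\emph{Step 2: dividing the lattice into $p$ equal pieces.} The bijection
$$
T:\varphi(s)h^s\longmapsto\varphi(s+1)h^{s+1}
$$
of $W$ is semilinear for $s\mapsto s+1$. It commutes with $\DD$ and satisfies $T^p=h^p$. Choose integers $i,j$ with $i\,v(h)+jp=1$, and put $\Pi=\varpi^jT^i$. Then $\Pi^p$ is a uniformizer of $O$. The lattice $\Lambda=\sum_{t=0}^{p-1}\Pi^t\Lambda_0$ is stable under both $\DD$ and $\Pi$, so we have a chain of $\DD$-stable lattices
$$
\Lambda\supset\Pi\Lambda\supset\dots\supset\Pi^p\Lambda=\varpi\Lambda.
$$
The map $\Pi$ induces semilinear bijections between the successive quotients. Each quotient therefore has dimension $q=p^{d-1}$ over $O/\varpi$.

\emph{Step 3: specializing to $s=0$.} Let $S_{2q}$ be the standard alternating noncommutative polynomial in $2q$ variables. By the Amitsur--Levitzki theorem, it is an identity of $N\times N$ matrices over a field exactly when $N\le q$. Take $a_0,\dots,a_{2q}\in B$ and set $a=a_0S_{2q}(a_1,\dots,a_{2q})$. Then $a$ kills each quotient of our chain, so it is nilpotent on $\Lambda/\varpi\Lambda$.

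Let $\sum_m\iota(\sigma_m)$ be a nonleading coefficient of the reduced characteristic polynomial of $a$. Its value on $W$ is a polynomial in $s$ lying in $\varpi O$. By \eqref{scalar} its constant term is $(\sigma_0|_C)^p$, so $\sigma_0\in\m$. On $R$, the element $\iota(\sigma_m)$ acts as zero for $m>0$. Thus the coefficient acts on $L$ as $\sigma_0^p$, which is central and nilpotent. By Cayley--Hamilton, $a$ is nilpotent on $L$.

The map $B\to\End_k(L)$ is surjective by Burnside's theorem. If $\dim L>q$, we could choose $a_1,\dots,a_{2q}$ with $S_{2q}(a_1,\dots,a_{2q})\ne0$ on $L$, and then $a_0$ so that $a$ has nonzero trace on $L$. This is a contradiction.
\end{proof}

\section{$D$-simplicity and reduction modulo $p$}\label{reduction}

Now let $k=\C$. A finitely generated subfield of $\C$ is the fraction field of a ring $A=\Z[t_1,\dots,t_e][\theta]$, where the $t_i$ are algebraically independent and $\theta$ is integral over $\Z[t]$. Such a ring is free over $\Z[t]$ on a basis of powers of $\theta$. Call $A$ a \emph{ring of definition} if, after rescaling, the $f_j$ have coefficients in $A$.

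For a prime $\mathfrak p\subset A$ minimal over $p$, let $R(\mathfrak p)$ be the ring defined by the $f_j$ over an algebraic closure of $\Frac(A/\mathfrak p)$. A fixed nonzero element of $A$ lies in no such $\mathfrak p$ once $p$ is large, as one sees from its norm in $\Z[t]$. In particular, $R(\mathfrak p)$ satisfies the assumptions of Section~\ref{prelim} for $p\gg0$.

\begin{thm}\label{criterion}
Suppose that for every ring of definition, and all sufficiently large $p$, all the rings $R(\mathfrak p)$ have a bounded logarithmic form. Then $R$ has no simple $D_R$-submodule.
\end{thm}

The proof plays the size of a determinant against its divisibility. This is a familiar method in work on $p$-curvatures; see for example \cite{CC,Bost}.

\begin{proof}
Suppose that $M$ is a simple submodule, and take $b$ and the $\delta_i$ from Lemma~\ref{lower}. Choose a basis $\varphi_1,\varphi_2,\dots$ of $M_b$, operators $\varepsilon_{ij}$ of degree zero that act on this basis as the matrix units, and a basis $\lambda_1,\lambda_2,\dots$ of $R_b^*$. Lift the $\varphi_i$ to homogeneous polynomials, and the operators to homogeneous operators on $\C[x]$ preserving $(f_1,\dots,f_c)$. View the $\lambda_i$ as functionals on $\C[x]_b$. After multiplying these finitely many objects by nonzero constants, we may assume that all have coefficients in one ring of definition $A$.

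\emph{Step 1: a nonzero determinant.} Let $\ell$ be large, and let $r=\dim R_{\le\ell}$. Then $r$ lies between two positive constant multiples of $\ell^d$. Multiply a monomial basis of $R_{\le\ell}$ by $\varphi_1$ to get linearly independent elements $\psi_1,\dots,\psi_r$ of $M$. Consider the functionals
\begin{equation}\label{rows}
\psi\longmapsto\lambda_i\bigl((u\psi)_b\bigr),
\end{equation}
where $u$ is a word of length at most $\ell$ in the $\delta_i$, and the subscript denotes the component of degree $b$. They have no common kernel on the span of the $\psi_j$, by Lemma~\ref{lower} applied to a homogeneous component. So we can choose $r$ of them whose values on $\psi_1,\dots,\psi_r$ form a matrix over $A$ with determinant $\Delta\ne0$.

\emph{Step 2: its size.} For an element of $A[x]$, let $\|\cdot\|$ be the sum of the absolute values of its integer coefficients, in the basis formed by monomials in $t,x$ and our powers of $\theta$. Below, $K$ denotes constants independent of $\ell$. We have $\|aa'\|\le K\|a\|\|a'\|$.

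The $\delta_i$ have bounded order and lower degrees. So applying one of them to a polynomial of degree at most $b+\ell$ multiplies its norm by at most $\ell^K$. The entries of our matrix therefore have norm at most $\ell^{K\ell}$. Expanding the determinant gives
\begin{equation}\label{upper}
\log\|\Delta\|\le K\,r\,\ell\log\ell.
\end{equation}

\emph{Step 3: its rank modulo $\mathfrak p$.} We claim that there is a $p_0$, independent of $\ell$, such that the matrix has rank at most $p^{d-1}$ modulo $\mathfrak p$ whenever $p>p_0$.

For large $p$, the $\delta_i$ and $\varepsilon_{ij}$ reduce to operators of order less than $p$ on $R(\mathfrak p)$. Let $B$ be the algebra of crystalline operators generated by these and $R(\mathfrak p)$. Let $N=B\varphi_1$, a homogeneous ideal of $R(\mathfrak p)$.

The polynomials in $A[x]$ of degree at most $b$ whose images lie in $M$ form a finitely generated $A$-module. After inverting one nonzero element of $A$, this module lies in $(f_1,\dots,f_c)+\sum A\varphi_i$. Hence for large $p$, the module $N$ vanishes in degrees below $b$, and $N_b$ is spanned by the $\varphi_i$. The $\varepsilon_{ij}$ still act on the $\varphi_i$ as nonzero multiples of the matrix units.

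Let $N'$ be the largest graded $B$-submodule of $N$ with $N'_b=0$, and let $L=N/N'$. Since $x_i^pN\subset N'$, the module $L$ is finite-dimensional and killed by a power of $\m$. It is also simple. Indeed, take a nonzero element of $L$. By the maximality of $N'$, some word in the homogeneous generators of $B$ sends its top component to a nonzero element of $L_b$. That word kills the lower components, and an $\varepsilon_{ij}$ then gives a nonzero multiple of the generator $\varphi_1$.

Proposition~\ref{small} gives $\dim L\le p^{d-1}$. The functionals \eqref{rows} vanish on $N'$, and the $\psi_j$ lie in $N$. This proves the claim.

\emph{Step 4: the contradiction.} Enlarge $p_0$ so that the minimal polynomial of $\theta$ is separable over $\mathbb F_p(t)$ for $p>p_0$. Then $A\otimes_{\Z[t]}\Z[t]_{(p)}$ is a semilocal Dedekind domain, and $p$ is a uniformizer at each of its maximal ideals.

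Put $y=(r/2)^{1/(d-1)}$. For $p_0<p\le y$, our matrix has corank at least $r/2$ modulo each of these ideals. So $p^{\lceil r/2\rceil}$ divides $\Delta$ in this ring, and hence divides all the integer coefficients of $\Delta$. Chebyshev's estimate for $\sum_{p\le y}\log p$ now gives a constant $\epsilon>0$ with
$$
\log\|\Delta\|\ \ge\ \frac r2\sum_{p_0<p\le y}\log p\ \ge\ \epsilon\, r\,\ell^{\,d/(d-1)}
$$
for $\ell\gg0$. This contradicts \eqref{upper}.
\end{proof}

\section{Symmetric tensors on complete intersections}\label{tensors}

Both propositions in this section use the critical loci of linear projections $X\to\mathbb A^3$. The first considers all such projections together, and holds in any characteristic prime to the weights.

\begin{prop}\label{degree}
Let $w$ be the sum of the three largest weights. If $\deg f_j\ge w$ for some $j$, then there is no nonzero symmetric tensor of negative degree.
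\end{prop}

\begin{proof}
Let $\sigma\ne0$ be homogeneous, of order $m$. If $\sigma$ vanishes on the subbundle $E^\perp\subset T^*U$, we can divide it by $E$ without changing its degree. So we may assume that $\sigma|_{E^\perp}\ne0$.

Let $G\subset\bigwedge^3(k^n)^*$ be the affine cone of decomposable $3$-forms, which has dimension $3n-8$. Put
$$
Y=\{(x,[\tau],\omega)\in U\times\PP^{c-1}\times G:\ df_\tau(x)\wedge\omega=0\}.
$$
This is a bundle of cones over $\Gr(2,n-1)$ on $U\times\PP^{c-1}$. It is therefore irreducible, of dimension $(n-1)+(2n-5)=\dim G+2$. At a point of $Y$ write $\omega=df_\tau\wedge\alpha\wedge\beta$, and set
$$
\Psi=\tau_j^m\,\sigma\bigl(\alpha(E)\beta-\beta(E)\alpha\bigr).
$$
The restriction of $\alpha\wedge\beta$ to $T_xU$ is determined by $\tau$ and $\omega$. It is linear in $\omega$ and scales inversely with $\tau$. Thus $\Psi$ is a regular function on $Y$. It is nonzero, since every covector in $E^\perp$ occurs as the argument of $\sigma$.

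The projection $Y\to U\times G$ is proper. It is birational onto its image $Y_0$: as $d\ge2$, the span of $df_\tau,\alpha,\beta$ generically meets the conormal space only in the line through $df_\tau$. Let $\overline Y$ be the closure of $Y_0$ in $X\times G$. The complement $\overline Y\smallsetminus Y_0$ lies in $\{0\}\times G$, so it has codimension at least two. Hence $\Psi$ is regular on the normalization of $\overline Y$, that is, integral over $k[\overline Y]$.

The grading of $R$ gives $\tau_i$ degree $-\deg f_i$, and gives each coordinate of $\omega$ degree at least $-w$. Add to it $w$ times the grading by polynomial degree in $\omega$. For the new grading, $k[\overline Y]$ has no elements of negative degree, so neither does its normalization. The new degree of $\Psi$ is $\deg\sigma-m\deg f_j+mw$. Therefore $\deg\sigma\ge m(\deg f_j-w)\ge0$.
\end{proof}

Theorem~\ref{neg} follows by taking principal symbols.

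When the equations have quadratic terms the degree hypothesis often fails, and we use a single general projection instead. The first step below is a version of the transversality of polar varieties \cite{LT}. We include the argument because we need it in characteristic $p$.

\begin{prop}\label{polar}
Suppose that the quadratic parts of the $f_j$ lie in $\Sym^2H$ for a space $H$ of linear forms with $\dim H\le n-3$. If $k$ has characteristic $p$ larger than a bound depending only on $n$ and the ordinary degrees of the $f_j$, then $R$ has a bounded logarithmic form.
\end{prop}

\begin{proof}
\emph{Step 1: choosing the projection.} The variety $U\times\PP^{c-1}$ is irreducible of dimension $n-1$. Map it to $X\times\PP^{n-1}\times(\PP^{n-1})^*$ in two ways:
$$
(x,[\tau])\mapsto(x,[x],[df_\tau(x)]),\qquad (x,[\tau])\mapsto(x,[E(x)],[df_\tau(x)]).
$$
Let $\Sigma$ be the union of the fibers over $0\in X$ of the closures of the two images. Then $\dim\Sigma\le n-2$.

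For $([u],[\xi])\in\Sigma$, the subspaces $P\subset k^n$ of codimension three with $u\in P\subset\ker\xi$ form a family which is empty or of dimension $2(n-4)$. Since $(n-2)+2(n-4)<3(n-3)$, a general $P$ belongs to none of these families. We may also require that $W=P^\perp$ meet $H$ only in $0$. Fix such a $P$, and let $\pi:k^n\to k^n/P=W^*$ be the projection.

Consider the locus in $X$ where the $c\times(n-3)$ matrix $(df_j|_P)$ has rank less than $c$. It contains $0$, and its components have codimension at most $(n-3)-(c-1)=d-2$ in $X$. Cutting by hyperplanes if necessary, we find in it an irreducible surface $Z$ through $0$. By B\'ezout's theorem, $\deg Z$ is bounded in terms of $n$ and the ordinary degrees of the $f_j$.

\emph{Step 2: a bundle of rank two.} Choose a resolution $\rho:\widetilde Z\to Z$ with the following properties.
\begin{itemize}
\item We have $\m\OO_{\widetilde Z}=\OO(-M)$ for a divisor $M$.
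\item There is a line subbundle $\LL\subset\OO^c$ whose sections $\tau$ satisfy $df_\tau|_P=0$.
\item The map $\LL\to W\otimes\OO$, $\tau\mapsto df_\tau$, has invertible vanishing ideal $\OO(-N)$.
\end{itemize}
Since $U$ is smooth, $N$ is supported on $\rho^{-1}(0)$. Modulo $\m^2$, the form $df_\tau$ lies in $H\otimes\OO$. As $W\cap H=0$, it follows that
\begin{equation}\label{twoM}
N\ge2M.
\end{equation}

Let $V\subset W^*\otimes\OO$ be the annihilator of the subbundle $\LL(N)\subset W\otimes\OO$. It has rank two and determinant $\LL(N)$. Away from $\rho^{-1}(0)$, the map $\pi$ sends $\rho^*T_U$ into $V$.

The vectors $x$ and $E(x)$ are nowhere vanishing sections of $\OO(-M)^n$. By our choice of $P$, their images in $W^*\otimes\OO(-M)$ have no zeros on $\rho^{-1}(0)$. After shrinking $Z$ around $0$, they have no zeros at all. So $\pi(E)$ gives an exact sequence
$$
0\to\OO\to V(-M)\to\LL(N-2M)\to0.
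$$
By \eqref{twoM}, $\LL$ is a subsheaf of the last term. Let $V'\subset V(-M)$ be its preimage. Then $V'$ is an extension of $\LL$ by $\OO$, and it agrees with $V$ away from $\rho^{-1}(0)$.

\emph{Step 3: tensors have no poles in $V'$.} A symmetric tensor $\sigma$ of order $m$ induces a section $\bar\sigma$ of $\Sym^mV'$ away from $\rho^{-1}(0)$. Let $F\ge0$ be its divisor of poles, and suppose that $F\ne0$. The intersection form on $\rho^{-1}(0)$ is negative definite, so some component $\Gamma$ of $F$ has $F\cdot\Gamma<0$.

Then $\bar\sigma$ restricts to a nonzero section of $(\Sym^mV')(F)|_\Gamma$. This bundle is filtered by the line bundles $\LL^i(F)|_\Gamma$ for $0\le i\le m$. All have negative degree, because $\LL$ is a subbundle of a trivial bundle. This is a contradiction, so $F=0$. Since $V'\subset W^*\otimes\OO(-M)$, we conclude that
\begin{equation}\label{bound}
\sigma(dh)\in H^0(\widetilde Z,\OO(-mM))\quad\text{for all }h\in W.
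\end{equation}

Let $C$ be a component through $0$ of a hyperplane section of $Z$, and let $v$ be the valuation of a branch of $C$ at $0$. As $\pi(x)$ has no zeros in $W^*\otimes\OO(-M)$, some $h\in W$ has $v(h)=v(\m)$. This positive integer is at most $\deg C\le\deg Z$, so it is prime to $p$ once $p>\deg Z$. Finally, \eqref{bound} gives $v(\sigma(dh/h)|_C)\ge0$ for every $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci}]
The hypothesis on quadratic parts passes to $R(\mathfrak p)$ for $p\gg0$. Apply Proposition~\ref{polar} and Theorem~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(4) in Theorem~\ref{main}]
By Theorem~\ref{ci}, the quadratic part of $f$ has rank at least $n-2$. Completing squares, we can write $f=g(x,y)-z_1^2-\dots-z_r^2$, where $r=n-2\ge1$ and $g$ is weighted homogeneous and reduced. Condition (3) does not depend on the grading. So we double the weights of $x$ and $y$, and give each $z_i$ the weight $\frac12\deg g$.

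If $\deg x+\deg y>\frac12\deg g$, then $g$ is of type ADE by the classification of weighted homogeneous singularities \cite{Saito,AGV}. Suppose instead that $\deg x+\deg y\le\frac12\deg g$, and pass to a reduction $R(\mathfrak p)$ with $p\gg0$. The surface $X'=\{g=z_1^2\}$ satisfies the hypothesis of Proposition~\ref{degree}.

Embed $X'$ in $X$ by $z_2=\dots=z_r=0$. Along $U'=X'\smallsetminus\{0\}$, projection to the coordinates $x,y,z_1$ sends $T_U|_{U'}$ into $T_{U'}$. So a homogeneous symmetric tensor $\sigma$ on $U$ induces a tensor $\sigma'$ on $U'$ of the same degree, with $\sigma(dh)|_{U'}=\sigma'(dh)$ for $h\in\{x,y,z_1\}$.

Choose $a\in U'$ and such an $h$ with $h(a)\ne0$. Let $C$ be the closure of the orbit $t\mapsto t\cdot a$ defined by the grading, with its valuation $v$ at $t=0$. Then $v(h)$ divides $\deg h$, so $p\nmid v(h)$. On $C$, the function $\sigma(dh/h)$ is a constant multiple of $t^{\deg\sigma}$. It is zero if $\deg\sigma<0$, since then $\sigma'=0$. Thus $R(\mathfrak p)$ has a bounded logarithmic form, and Theorem~\ref{criterion} contradicts (3).
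\end{proof}

\section{The converse}\label{converse}

We now show that ADE singularities are $D$-simple in every dimension at least two. For surfaces this is known, since they are finite quotients of $\C^2$. So let $R=\C[x,y,z]/(g-\sum_{i=1}^rz_i^2)$ with $r\ge2$, and put $S=\C[x,y]$.

Each ADE curve is the discriminant of a reflection group $G\subset GL_2(\C)$ all of whose reflections have order two (see \cite{Bannai,BFI}). For $A_k,D_k,E_6,E_7,E_8$ one takes, respectively,
$$
G(k+1,k+1,2),\quad G(2k-4,k-2,2),\quad G_{12},\quad G_{13},\quad G_{22}.
$$
This means that we can identify $S=\C[u_1,u_2]^G$ and $g=J^2$. Here $J=\prod\alpha$ is the product of linear equations for the mirrors of the reflections $s_\alpha$. The polynomials transforming by the character $\det:G\to\{\pm1\}$ form the module $JS$.

We use the Dunkl operators \cite{Dunkl,DO}
$$
T_i(\kappa)=\frac{\partial}{\partial u_i}+\kappa\sum_\alpha\frac{\partial\alpha/\partial u_i}{\alpha}(1-s_\alpha),\qquad i=1,2.
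$$
They preserve $\C[u_1,u_2]$, lower degree by one, and transform under $G$ as the partial derivatives do. The symmetry between $\kappa$ and $1-\kappa$ in the next lemma is the one underlying the shift operators of Dunkl theory \cite{Heckman}. Powers of $g$ are treated as formal $G$-invariant symbols.

\begin{lem}\label{dunkl}
Let $\varphi\in S$ be nonzero and homogeneous in $u_1,u_2$, and let $\kappa_0\ge0$. There is a differential operator $L(\kappa)$ on $S_g$, polynomial in $\kappa$, such that:
\begin{enumerate}
\item $L(\kappa)$ preserves both $g^{\kappa/2}S$ and $g^{(1-\kappa)/2}S$ for every $\kappa\in\C$;
\item $L(\kappa_0)(g^{\kappa_0/2}\varphi)=g^{\kappa_0/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sum u_iT_i(\kappa_0)=\sum u_i\,\partial/\partial u_i+\kappa_0\sum_\alpha(1-s_\alpha)$. In each positive degree, this operator is positive definite for a $G$-invariant Hermitian form. So the $T_i(\kappa_0)$ have no common kernel in positive degree. Hence $Q(T(\kappa_0))\varphi=1$ for some noncommutative polynomial $Q$. By averaging, we may take $Q$ to be $G$-invariant.

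Put
$$
\widetilde T_i(\kappa)=g^{\kappa/2}T_i(\kappa)g^{-\kappa/2}=\frac{\partial}{\partial u_i}-\kappa\sum_\alpha\frac{\partial\alpha/\partial u_i}{\alpha}s_\alpha.
$$
Write $Q(\widetilde T(\kappa))=\sum_{\gamma\in G}L_\gamma(\kappa)\gamma$, where the $L_\gamma(\kappa)$ are differential operators on $\{J\ne0\}$. The sum $L(\kappa)=\sum_\gamma L_\gamma(\kappa)$ is $G$-invariant, so it is an operator on $S_g$. On invariants it agrees with $Q(\widetilde T(\kappa))$. It therefore preserves $g^{\kappa/2}S$ and satisfies (2).

The automorphism $\gamma\mapsto\det(\gamma)\gamma$ of the skew group algebra takes $\widetilde T_i(\kappa)$ to $\widetilde T_i(-\kappa)$. So $L_\gamma(-\kappa)=\det(\gamma)L_\gamma(\kappa)$. It follows that $L(\kappa)$ agrees with $Q(\widetilde T(-\kappa))$ on functions transforming by $\det$. Hence it preserves $g^{-\kappa/2}JS=g^{(1-\kappa)/2}S$.
\end{proof}

\begin{proof}[Proof of (4)$\Rightarrow$(1) in Theorem~\ref{main}]
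The local rings of $U$ are $D$-simple, so a nonzero $D_R$-submodule of $R$ contains a power of $\m$. It therefore contains a power $\varphi$ of $x$. We will find $\delta\in D_R$ with $\delta\varphi=1$.

Apply Lemma~\ref{dunkl} with $\kappa_0=(r-1)/2$, and put $s_0=r/2-1$. Write
$$
L(\tfrac12+s)=L_0(s^2)+sL_1(s^2),\qquad N_s=g^{1/4+s/2}S.
$$
By the lemma, both $L(\frac12+s)$ and $L(\frac12-s)$ preserve $N_s$. So $L_0(s^2)$ preserves $N_s$, and so does $L_1(s^2)$ when $s\ne0$. In particular, $L_0(s^2)+s_0L_1(s^2)$ preserves $N_s$ for every real $s\ge s_0$.

Let $H_l$ be the space of harmonic polynomials of degree $l$ in $z$. Separation of variables gives $R=\bigoplus_lS\otimes H_l$. The operator
$$
\Theta=s_0^2-\sum_{i<j}\Bigl(z_i\frac{\partial}{\partial z_j}-z_j\frac{\partial}{\partial z_i}\Bigr)^2\in D_R
$$
acts on $S\otimes H_l$ by the scalar $s_0^2+l(l+r-2)=(l+s_0)^2$.

After adjoining $g^{1/2}$, the coordinates $z/g^{1/2}$ make $\Spec R_g$ a product of a double cover of $\Spec S_g$ with the complex unit sphere. So differential operators on $S_g$ extend to $R_g$ by treating the elements of $g^{-l/2}H_l$ as constants. These extensions commute with $\Theta$. Define a differential operator on $R_g$ by
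$$
\delta=g^{-\kappa_0/2}\bigl(L_0(\Theta)+s_0L_1(\Theta)\bigr)g^{\kappa_0/2}.
$$
Since $g^{\kappa_0/2}(S\otimes H_l)=N_{l+s_0}\otimes g^{-l/2}H_l$, the operator $\delta$ preserves each $S\otimes H_l$. Thus $\delta\in D_R$. On $S\otimes H_0$ it acts as $g^{-\kappa_0/2}L(\kappa_0)g^{\kappa_0/2}$, so $\delta\varphi=1$.
\end{proof}

\section{Remaining cases}\label{remaining}

\begin{quest}
Is every $D$-simple isolated complete intersection singularity of dimension at least two an ADE hypersurface singularity?
\end{quest}

Theorem~\ref{main} answers this for weighted homogeneous hypersurfaces. In higher codimension, Theorems~\ref{ci} and~\ref{neg} and \cite{SZ} leave only certain gradings with unequal weights, in which the quadratic parts of the equations involve at least $n-2$ linear forms. We have not proved the statement without a grading. Our argument relies on Lemma~\ref{lower}, where the grading supplies finitely many operators that lower every element of large degree.

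\begin{rem}
Theorem~\ref{main} does not assert that every weighted homogeneous hypersurface outside the ADE list lacks operators of negative degree. Unlike $D$-simplicity, that property depends on the grading. For example, $uv=g(x,y)$ carries the derivation $v\,\partial_x+(\partial g/\partial x)\,\partial_u$, whose degree is negative once the weight of $v$ is chosen smaller than that of $x$.
\end{rem}

\begin{thebibliography}{BMR}

\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem[Ban]{Bannai} E. Bannai, Fundamental groups of the spaces of regular orbits of the finite unitary reflection groups of dimension 2, \emph{J. Math. Soc. Japan} 28 (1976).

\bibitem[BFI]{BFI} R.-O. Buchweitz, E. Faber and C. Ingalls, A McKay correspondence for reflection groups, \emph{Duke Math. J.} 169 (2020).

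\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, Differential operators on a cubic cone, \emph{Russian Math. Surveys} 27 (1972).

\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, Localization of modules for a semisimple Lie algebra in prime characteristic, \emph{Ann. of Math.} 167 (2008).

\bibitem[Bos]{Bost} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, \emph{Publ. Math. IH\'ES} 93 (2001).

\bibitem[CC]{CC} D.~V. Chudnovsky and G.~V. Chudnovsky, Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, in Lecture Notes in Math. 1135, Springer, 1985.

\bibitem[DO]{DO} C.~F. Dunkl and E.~M. Opdam, Dunkl operators for complex reflection groups, \emph{Proc. London Math. Soc.} 86 (2003).

\bibitem[Dun]{Dunkl} C.~F. Dunkl, Differential-difference operators associated to reflection groups, \emph{Trans. Amer. Math. Soc.} 311 (1989).

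\bibitem[Hec]{Heckman} G.~J. Heckman, A remark on the Dunkl differential-difference operators, in \emph{Harmonic analysis on reductive groups}, Birkh\"auser, 1991.

\bibitem[HLS]{HLS} A. H\"oring, J. Liu and F. Shao, Examples of Fano manifolds with non-pseudoeffective tangent bundle, \emph{J. London Math. Soc.} 106 (2022).

\bibitem[Hsi]{Hsiao} J.-C. Hsiao, A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings, \emph{J. Algebra Appl.} 14 (2015).

\bibitem[LS]{LS} T. Levasseur and J.~T. Stafford, Rings of differential operators on classical rings of invariants, \emph{Mem. Amer. Math. Soc.} 81 (1989).

\bibitem[LT]{LT} L\^e D.~T. and B. Teissier, Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres, \emph{Ann. of Math.} 114 (1981).

\bibitem[Mal]{Mal} D. Mallory, Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity, \emph{Algebra Number Theory} 15 (2021), 2019--2036.

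\bibitem[Sai]{Saito} K. Saito, Einfach-elliptische Singularit\"aten, \emph{Invent. Math.} 23 (1974).

\bibitem[Smi]{Smith} K.~E. Smith, The $D$-module structure of $F$-split rings, \emph{Math. Res. Lett.} 2 (1995), 377--386.

\bibitem[SZ]{SZ} F. Shao and G. Zhong, Bigness of tangent bundles and dynamical rigidity of Fano manifolds of Picard number 1, with an appendix by J. Liu, arXiv:2311.15559.

\end{thebibliography}
\end{document}
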